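\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\chara}{char}
\newcommand{\eps}{\varepsilon}
\newcommand{\MY}{\mathcal Y}
\newcommand{\MP}{\mathcal P}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title[Orthogonal representations of almost all graphs]{The primality threshold for the ideal of orthogonal representations of almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lov\'asz--Saks--Schrijver ideal $L_G(d)$ expresses that vectors in $K^d$ attached to adjacent vertices of a graph $G$ are orthogonal. For almost all graphs, and for every $d$ with one exception, we decide whether this ideal is prime and whether it is a complete intersection. The answer depends only on the number $n$ of vertices and the number $m$ of edges. If $\chara(K)\neq2$ and $G$ is a large pseudorandom graph whose density is bounded away from $0$ and $1$, then for $k\le n$ the ideal $L_G(2k)$ is a complete intersection if and only if $m\le nk-\binom k2$, and it is prime if and only if the inequality is strict. For a uniformly random graph, the ideal becomes prime and its quotient ring becomes factorial at $d=(2-\sqrt2+o(1))n$. The connectivity conjecture of Herzog, Macchia, Saeedi Madani and Welker predicted $(\frac12+o(1))n$. We also compute the height of $L_G(2k)$ for all $k$ of linear order in $n$.
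\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph on $[n]=\{1,\dots,n\}$ with edge set $E(G)$ and $m$ edges. Let $K$ be a field, let $d\ge1$, and set $S=K[x_{i\ell}: i\in[n],\ \ell\in[d]]$. Writing $x_i=(x_{i1},\dots,x_{id})$ and using a dot for the standard bilinear form, the \emph{Lov\'asz--Saks--Schrijver ideal} of $G$ is
\[
L_G(d)=\bigl(x_i\cdot x_j : \{i,j\}\in E(G)\bigr)\subset S .
\]
Its zeros are the orthogonal representations in $K^d$, in the sense of Lov\'asz \cite{Lo}, of the complementary graph $\overline G$.

Lov\'asz, Saks and Schrijver \cite{LSS} showed that $\overline G$ has a real orthogonal representation in general position in dimension $d$ exactly when it is $(n-d)$-connected. The latter condition says that $G$ contains no complete bipartite graph on $d+1$ vertices. Herzog, Macchia, Saeedi Madani and Welker \cite{HMSW} began the algebraic study of $L_G(d)$. They treated $d=2$, and they conjectured that for every $d$ the same connectivity condition makes $L_G(d)$ prime and a complete intersection \cite[Conj.~1.6]{HMSW}. Conca and Welker \cite[Thm.~1.1]{CW} then proved, over any field, that
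\begin{equation}\label{persistence}
L_G(d)\text{ prime}\ \Longrightarrow\ L_G(d)\text{ complete intersection}\ \Longrightarrow\ L_G(d+1)\text{ prime}.
\end{equation}
Each of the two properties therefore has a threshold in $d$, and the basic problem is to read these thresholds off the graph.

The connectivity condition is necessary for primality. It is sufficient for $d\le3$ and for forests, but not in general \cite{CW}. For complete bipartite graphs the thresholds come from the theory of varieties of complexes \cite{DS}. For complete graphs they were found recently by Casabella and Sammartano \cite{CS}, and Xie \cite{Xi} found the threshold for rational singularities. For general graphs only bounds are available \cite{CS,CW,Ka,TV}. For instance, Kapon \cite{Ka} proved that the variety of $L_G(d)$ is irreducible of the expected dimension once $d$ is at least the maximum degree plus the degeneracy of $G$. For a uniformly random graph, this bound and the connectivity condition leave the whole range from about $n/2$ to about $n$ undecided.

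In this paper we close that gap for almost all graphs. We call $G$ \emph{$(p,\eta)$-uniform} if every degree lies between $(p-\eta)n$ and $(p+\eta)n$, and any two distinct vertices have at most $(p^2+\eta)n$ common neighbors. For fixed $p$ and $\eta>0$, the random graph $G(n,p)$ is $(p,\eta)$-uniform asymptotically almost surely (a.a.s.). Large Paley graphs are explicit examples with $p=1/2$. For $1\le k\le n$ we put
\[
m_k=nk-\binom k2 .
\]

\begin{Theorem}\label{main}
For every $a\in(0,1/2]$ there are $\eta>0$ and $n_0$ with the following property. Let $a\le p\le 1-a$, let $G$ be a $(p,\eta)$-uniform graph with $n\ge n_0$ vertices and $m$ edges, let $\chara(K)\ne2$, and let $1\le k\le n$.
\begin{itemize}
\item[{\rm(a)}] $L_G(2k)$ is a complete intersection if and only if $m\le m_k$.
\item[{\rm(b)}] $L_G(2k)$ is prime if and only if $m<m_k$.
\item[{\rm(c)}] If $m\le m_k-4$, then $S/L_G(d)$ is a unique factorization domain for all $d\ge2k$.
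\end{itemize}
\end{Theorem}

The necessity in (a) and (b) is easy and holds for every graph. Any $n$ vectors in a totally isotropic subspace of $K^{2k}$ satisfy all the equations, and such configurations form a set of codimension $m_k$. For complete graphs this obstruction appears in \cite{CS}. The content of the theorem is that for a pseudorandom graph there is no other obstruction, down to the last edge.

Let $\gamma=\gamma(G)$ be the least $k$ with $m\le m_k$, that is,
\[
\gamma=\Bigl\lceil\, n+\tfrac12-\sqrt{(n+\tfrac12)^2-2m}\ \Bigr\rceil .
\]

\begin{Corollary}\label{random}
Fix $0<p<1$ and let $G=G(n,p)$. Then a.a.s.\ $\gamma=(1-\sqrt{1-p}+o(1))n$, and over every field with $\chara(K)\ne2$ the following hold.
\begin{itemize}
\item[{\rm(a)}] For $1\le d\le2\gamma-2$ the ideal $L_G(d)$ is neither prime nor a complete intersection.
\item[{\rm(b)}] For $d\ge2\gamma$ it is a prime complete intersection, and $S/L_G(d)$ is a unique factorization domain.
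\end{itemize}
\end{Corollary}

The graph $G(n,p)$ a.a.s.\ has maximum degree $(p+o(1))n$ and contains no complete bipartite graph with both sides larger than $\sqrt n$. Its complement is therefore $(n-d)$-connected from $d=(p+o(1))n$ on. Since
\[
2\bigl(1-\sqrt{1-p}\bigr)=p+\bigl(1-\sqrt{1-p}\bigr)^2,
\]
the conjecture of \cite{HMSW} fails for almost every graph on a range of $d$ of linear length, and Corollary~\ref{random} says where this range ends. For $p=1/2$ it ends at $(2-\sqrt2+o(1))n$.

Below the threshold, the totally isotropic configurations determine the dimension of the variety.

\begin{Theorem}\label{height}
For every $a\in(0,1/2]$ there are $\eta>0$ and $n_0$ such that, for $G$ and $K$ as in Theorem~\ref{main} and all $k$ with $an\le k\le n$,
\[
\height L_G(2k)=\min\{m,\,m_k\}.
\]
\end{Theorem}

Our proofs do not cover sparse graphs, they do not address radicality below the threshold, and they leave the single value $d=2\gamma-1$ in Corollary~\ref{random} undecided. In odd dimension the isotropic obstruction involves the independence number $\alpha(G)$, see Remark~\ref{odd}, and we expect it to be sharp as well.

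\begin{Conjecture}\label{oddconj}
For $G$ and $K$ as in Theorem~\ref{main} and $2\le k\le n$, the ideal $L_G(2k-1)$ is a complete intersection if and only if $m\le m_k-\alpha(G)$, and it is prime if and only if the inequality is strict.
\end{Conjecture}

In Section~\ref{sec:stress} we reduce Theorem~\ref{main} to bounding the dimension of the set of symmetric matrices of rank $r$ that are supported on the edges of $G$. Section~\ref{sec:general} contains the main new step, Proposition~\ref{key}. We write such a matrix as the Gram matrix of vectors in $K^r$ and ask how freely one vector can move while the others are fixed. The proposition shows that, if the orthogonality conditions are far from independent, then some vector has at most about $pr/2$ degrees of freedom. In Section~\ref{sec:strata} we delete vectors one at a time. This gives the expected dimension for large $r$ and a weaker bound for all $r$. In Section~\ref{sec:proofs} we check that the two bounds together cover every $r$, and we prove the results above.

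\begin{Remark}
Several ingredients come from earlier work. The double count in Proposition~\ref{criterion} is a standard way to compute the dimension of a symmetric algebra \cite{HR}, and it also underlies the symmetry of the geometric rank of a tensor \cite{KMZ}. Symmetric algebras are used for $L_G(d)$ in \cite{CW}. For complete graphs, the rank strata of symmetric matrices with zero diagonal enter the Fourier analysis of \cite{Xi}. Choosing one vector at a time goes back to \cite{LSS}. Finally, Krivelevich, Lew and Michaeli \cite{KLM} conjectured that an analogous edge count governs the generic rigidity of random graphs. That question concerns generic configurations, whereas the height of $L_G(d)$ depends on all degenerate configurations too.
\end{Remark}

\section{Stress matrices and the ideal $L_G(d)$}\label{sec:stress}

In Sections~\ref{sec:stress}--\ref{sec:strata} the field $K$ is algebraically closed and $\chara(K)\ne2$.

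For $T\subset[n]$ let $\Sigma(T)$ be the space of symmetric matrices $\Omega=(\Omega_{uv})_{u,v\in T}$ such that $\Omega_{uv}=0$ unless $\{u,v\}\in E(G)$. In particular, the diagonal of $\Omega$ is zero. Borrowing a term from rigidity theory, we call these matrices \emph{stress matrices}. The dimension of $\Sigma(T)$ is the number $e(T)$ of edges inside $T$. We set
\[
\delta(T,r)=\dim\{\Omega\in\Sigma(T):\operatorname{rank}\Omega=r\},\qquad \delta(r)=\delta([n],r),
\]
where the empty set has dimension $-\infty$.

Let $d\ge2k$. The standard form on $K^d$ is the orthogonal sum of $k$ hyperbolic planes and the standard form on $K^{d-2k}$. After a linear change of coordinates we may thus write $x_i=(P_i,Q_i,R_i)\in K^k\times K^k\times K^{d-2k}$ in such a way that $x_i\cdot x_j$ becomes
\begin{equation}\label{split}
P_i\cdot Q_j+P_j\cdot Q_i+R_i\cdot R_j .
\end{equation}
For $d=2$ this is the passage to permanental edge ideals in \cite{HMSW}. We denote by $P,Q,R$ the matrices with rows $P_i,Q_i,R_i$.

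\begin{Proposition}\label{criterion}
Let $k\ge1$, $d\ge2k$ and $\sigma\ge0$ be integers. Suppose that $\delta(r)\le kr-\sigma$ for all $1\le r\le n$. Then $L_G(d)$ is a complete intersection. If $\sigma\ge1$, then $L_G(d)$ is prime and the singular locus of $S/L_G(d)$ has codimension at least $\sigma$.
\end{Proposition}

\begin{proof}
For $P\in K^{n\times k}$ consider the linear map
\[
\mu_P\colon K^{n\times k}\to K^{E(G)},\qquad Q\mapsto(P_i\cdot Q_j+P_j\cdot Q_i)_{\{i,j\}\in E(G)} .
\]
Identify the dual of $K^{E(G)}$ with $\Sigma([n])$. The value of $\Omega$ on $\mu_P(Q)$ is $\sum_i(\Omega P)_i\cdot Q_i$. Hence $\mu_P$ has rank $m-s(P)$, where
\[
s(P)=\dim\{\Omega\in\Sigma([n]):\Omega P=0\}.
\]
Let $\MP_s=\{P:s(P)=s\}$, and let $\mathcal J$ be the variety of pairs $(P,\Omega)$ with $0\neq\Omega\in\Sigma([n])$ and $\Omega P=0$. The fiber of $\mathcal J$ over a matrix $\Omega$ of rank $r$ has dimension $k(n-r)$, so $\dim\mathcal J\le nk-\sigma$. Projecting to $P$ instead, we obtain
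\[
\dim\MP_s+s\le nk-\sigma\qquad\text{for all }s\ge1 .
\]
In particular, the open set $\MP_0$ is not empty.

Let $V$ be the zero set of $L_G(d)$ and let $V_s$ be the part of $V$ on which $P\in\MP_s$. For fixed $P\in\MP_s$ and fixed $R$, the equations \eqref{split} are affine linear in $Q$, and their solution set has dimension at most $nk-m+s$. Thus for $s\ge1$,
\[
\dim V_s\le\dim\MP_s+n(d-2k)+nk-m+s\le nd-m-\sigma .
\]
The open subset $V_0$ is an affine bundle over $\MP_0\times K^{n\times(d-2k)}$. It is irreducible of dimension $nd-m$, and on it the Jacobian matrix of the $m$ generators has rank $m$. Therefore $\dim V=nd-m$, and $L_G(d)$ is a complete intersection.

Now let $\sigma\ge1$. Every component of $V$ has dimension $nd-m$, so $V$ is the closure of $V_0$. The ring $S/L_G(d)$ is Cohen--Macaulay and generically reduced, hence reduced. It is thus a domain, and it is regular along $V_0$.
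\end{proof}

The next proposition is the isotropic obstruction.

\begin{Proposition}\label{isotropic}
Let $d=2k$ with $1\le k\le n$. Then the ideal $(x_i\cdot x_j:1\le i\le j\le n)$ has height at most $m_k$.
\end{Proposition}

\begin{proof}
Let $P$ have rank $k$ and let $Q=PA$, where $A$ is a skew-symmetric $k\times k$ matrix. Then $PQ^{\mathsf T}+QP^{\mathsf T}=0$, so \eqref{split} vanishes for all $i$ and $j$. These pairs $(P,Q)$ form a set of dimension $nk+\binom k2=2nk-m_k$.
\end{proof}

\begin{Remark}\label{odd}
Let $d=2k-1$ with $2\le k\le n$. The totally isotropic subspaces $Z\subset K^d$ of dimension $k-1$ form a variety of dimension $\binom k2$. Choose $x_i\in Z^\perp$ for $i$ in a largest independent set of $G$, and $x_i\in Z$ for all other $i$. For general choices the vectors span $Z^\perp$ and so determine $Z$. This gives a family of zeros of $L_G(d)$ of dimension $\binom k2+n(k-1)+\alpha(G)$. Hence $\height L_G(2k-1)\le m_k-\alpha(G)$, which is the bound in Conjecture~\ref{oddconj}.
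\end{Remark}

\section{General points of the varieties $\MY(T,r)$}\label{sec:general}

We write $N(v)$ for the set of neighbors of $v$ in $G$. Apart from the degree bounds, uniformity is used only through the following standard second moment estimate, compare \cite{Th}.

\begin{Lemma}\label{variance}
Let $G$ be $(p,\eta)$-uniform and let $I\subset[n]$. Then
\begin{equation}\label{secondmoment}
\sum_{v\in[n]}\bigl(|N(v)\cap I|-p|I|\bigr)^2\le n|I|+3\eta n|I|^2 .
\end{equation}
Consequently, if $s\ge\max\{1,|I|\}$ and $\theta>0$, then at most $(1/s+3\eta)n/\theta^2$ vertices $v$ satisfy $\bigl||N(v)\cap I|-p|I|\bigr|\ge\theta s$.
\end{Lemma}

\begin{proof}
By counting neighbors and common neighbors of the vertices of $I$ we get
\[
\sum_v|N(v)\cap I|\ge(p-\eta)n|I|\quad\text{and}\quad\sum_v|N(v)\cap I|^2\le n|I|+(p^2+\eta)n|I|^2 .
\]
Expanding the square gives \eqref{secondmoment}. The second assertion follows on dividing by $\theta^2s^2$.
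\end{proof}

For $T\subset[n]$ and $r\ge1$, let $\MY(T,r)$ be the quasi-affine variety of all families $y=(y_v)_{v\in T}$ of vectors that span $K^r$ and satisfy
\[
y_u\cdot y_v=0\qquad\text{whenever } u=v \text{ or } \{u,v\}\notin E(G).
\]
Thus it is now the non-adjacent vertices that receive orthogonal vectors. Taking Gram matrices maps $\MY(T,r)$ onto the set of matrices of rank $r$ in $\Sigma(T)$, and the fibers are free orbits of the orthogonal group. Hence
\begin{equation}\label{gram}
\dim\MY(T,r)=\delta(T,r)+\binom r2 .
\end{equation}

For $A\subset T$ we denote by $\spn{y_A}$ the span of the vectors $y_u$ with $u\in A$. Let $Y$ be an irreducible component of $\MY(T,r)$. A point $y\in Y$ is called \emph{general} if it lies on no other component and if, for every $A\subset T$, the number $\dim\spn{y_A}$ is the largest one attained on $Y$. The general points form a dense open subset of $Y$.

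Fix a general point $y$ of $Y$. A vertex $v\in T$ is called \emph{redundant} if $\spn{y_{T\setminus\{v\}}}=K^r$. There are at least $|T|-r$ redundant vertices. For $v\in T$ we put
\[
M(v)=T\setminus N(v),\qquad Z_v=\spn{y_{M(v)}}^\perp,\qquad C(v)=\{w\in M(v):y_w\in\spn{y_{M(v)\setminus\{w\}}}\}.
\]
Note that $v\in M(v)$. The set $C(v)$ is the union of the minimal linearly dependent subsets of $M(v)$. All its elements are redundant, and
\begin{equation}\label{nullity}
|C(v)|\ge|M(v)|-\dim\spn{y_{M(v)}}=|M(v)|-r+\dim Z_v .
\end{equation}

\begin{Lemma}\label{move}
Let $w$ be a redundant vertex.
\begin{itemize}
\item[{\rm(a)}] One has $\dim Y\le\dim\MY(T\setminus\{w\},r)+\dim Z_w$.
\item[{\rm(b)}] There is a subspace $E_w\subset Z_w$ of codimension at most $1$ such that
\[
E_w\subset\spn{y_{C(v)}}\subset Z_v^\perp\qquad\text{for every $v\in T$ with } w\in C(v).
\]
\end{itemize}
\end{Lemma}

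\begin{proof}
Let $Z^+=\spn{y_{M(w)\setminus\{w\}}}^\perp$ and $F=\{z\in Z^+:z\cdot z=0\}$. Since $w$ is redundant, $F$ is exactly the set of vectors by which $y_w$ can be replaced without leaving $\MY(T,r)$.

(a) Forgetting the vector at $w$ maps a neighborhood of $y$ in $Y$ to $\MY(T\setminus\{w\},r)$. The fiber through $y$ embeds into $F$, and the tangent space of $F$ at $y_w$ is contained in $\{z\in Z^+:z\cdot y_w=0\}=Z_w$. The assertion follows.

(b) Let $F'$ be an irreducible component of $F$ through $y_w$. Its linear span has codimension at most $1$ in $Z^+$. We let $E_w$ be the intersection of this span with $Z_w$. Replacing $y_w$ by the vectors of $F'$ gives an irreducible subset of $\MY(T,r)$ through $y$. This subset lies in $Y$, because $y$ lies on no other component.

Now let $w\in C(v)$, and choose a minimal linearly dependent set $A$ with $w\in A\subset C(v)$. Then $\spn{y_A}=\spn{y_{A\setminus\{w\}}}$. A vector of $F'$ outside this space would produce a point of $Y$ at which the vectors indexed by $A$ span a space of larger dimension. This is impossible since $y$ is general. Hence $F'\subset\spn{y_A}\subset\spn{y_{C(v)}}$. Finally, $\spn{y_{C(v)}}\subset\spn{y_{M(v)}}=Z_v^\perp$.
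\end{proof}

The next lemma says that no subspace meets many of the spaces $Z_v$ in much more than a $p$-fraction of its own dimension.

\begin{Lemma}\label{spread}
Let $G$ be $(p,\eta)$-uniform, let $U\subset K^r$ be a subspace, and let $\theta>0$. Then all but at most $(1/r+3\eta)n/\theta^2$ vertices $v\in T$ satisfy
\[
\dim(U\cap Z_v)\le p\dim U+\theta r .
\]
\end{Lemma}

\begin{proof}
The vectors $y_u$ span $K^r$. Hence there is $I\subset T$ with $|I|=\dim U$ such that the functionals $z\mapsto z\cdot y_u$, $u\in I$, form a basis of the dual of $U$. Those with $u\notin N(v)$ vanish on $Z_v$, so $\dim(U\cap Z_v)\le|N(v)\cap I|$. Now apply Lemma~\ref{variance} with $s=r$.
\end{proof}

We come to the main result of this section. By Lemma~\ref{move}(b), large sets $C(v)$ force many pairs of the spaces $Z_v$ to be almost orthogonal. We combine these relations by the pair counting of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}, until many $Z_v$ lie in one subspace of dimension at most $r/2$.

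\begin{Proposition}\label{key}
For all $\eps,\beta\in(0,1)$ there are $\eta>0$ and $r_0$ with the following property. Let $0<p<1$, let $G$ be $(p,\eta)$-uniform, let $T\subset[n]$ and $r\ge r_0$, and let $y$ be a general point of a component of $\MY(T,r)$. Suppose that
\[
\dim Z_v\ge\Bigl(\frac p2+\eps\Bigr)r\qquad\text{for every redundant vertex } v .
\]
Then fewer than $\beta n$ redundant vertices $v$ satisfy $|C(v)|\ge\beta n$.
\end{Proposition}

\begin{proof}
Let $J=\lceil1/\eps\rceil$. Choose $r_0\ge4/\eps$ and $\eta>0$ such that
\[
(1/r_0+3\eta)(4/\eps)^2<(\beta/2)^{J+1}.
\]
By Lemma~\ref{spread}, for every subspace $U\subset K^r$, every set of at least $(\beta/2)^{J+1}n$ vertices of $T$ contains a vertex $v$ with
\begin{equation}\label{typical}
\dim(U\cap Z_v)\le p\dim U+\eps r/4 .
\end{equation}

Let $D_0$ be the set of redundant vertices $v$ with $|C(v)|\ge\beta n$, and suppose that $|D_0|\ge\beta n$. Starting from $U_0=0$, we construct sets $D_j\subset D_0$ and subspaces $U_j\subset K^r$ such that
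\begin{equation}\label{invariant}
|D_j|\ge(\beta/2)^{j+1}n,\qquad\dim U_j\ge j\eps r/2,\qquad U_j\subset Z_v^\perp\ \text{ for all }v\in D_j .
\end{equation}
We stop as soon as $\dim U_j\ge r/2$, which happens for some $j\le J$.

Assume that $D_j$ and $U_j$ are given and that $\dim U_j<r/2$. Let $W$ be the set of those $w\in T$ which lie in $C(v)$ for at least $\beta|D_j|/2$ vertices $v\in D_j$. Counting the pairs $(v,w)$ with $v\in D_j$ and $w\in C(v)$ gives
\[
\beta n|D_j|\le|W|\,|D_j|+n\beta|D_j|/2 .
\]
Hence $|W|\ge\beta n/2$, and some $w\in W$ satisfies \eqref{typical} for $U=U_j$. This vertex is redundant. We set
\[
U_{j+1}=U_j+E_w,\qquad D_{j+1}=\{v\in D_j:w\in C(v)\}.
\]
The first condition in \eqref{invariant} holds for $j+1$ because $w\in W$, and the third holds by Lemma~\ref{move}(b). The second follows from
\begin{align*}
\dim U_{j+1}-\dim U_j&\ge\dim Z_w-1-\dim(U_j\cap Z_w)\\
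&\ge\Bigl(\frac p2+\eps\Bigr)r-1-\frac{pr}2-\frac{\eps r}4\ \ge\ \frac{\eps r}2 .
\end{align*}

When the construction stops, $U=U_j^\perp$ has dimension at most $r/2$ and contains $Z_v$ for all $v\in D_j$. Some $v\in D_j$ satisfies \eqref{typical} for this $U$. Then $\dim Z_v\le pr/2+\eps r/4$, which contradicts the hypothesis because $v$ is redundant.
\end{proof}

\section{The dimension of the rank strata}\label{sec:strata}

From now on we fix $a\in(0,1/2]$ and write $q=1-p$. We say that a statement holds \emph{for all sufficiently uniform graphs} if there are $\eta>0$ and $n_0$ such that it holds for all $p\in[a,1-a]$ and all $(p,\eta)$-uniform graphs on $n\ge n_0$ vertices. The numbers $\eta$ and $n_0$ may depend on $a$ and on the constants fixed at the start of the statement, but not on $p$, $r$ or $K$.

Symmetric matrices of corank $c$ have codimension $\binom{c+1}2$ among all symmetric matrices. For large rank, this codimension does not drop when we pass to stress matrices.

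\begin{Proposition}\label{large}
Let $0<\eps<1$. For all sufficiently uniform graphs,
\[
\delta(r)\le m-\binom{n-r+1}2\qquad\text{whenever}\quad\Bigl(\frac{2q}{1+q}+\eps\Bigr)n\le r\le n .
\]
\end{Proposition}

\begin{proof}
Let $\beta=\eps/8$. We may assume that $\eta\le\eps/4$ and $\beta n\ge1$. Since $r\ge\eps n$, we may also assume that Proposition~\ref{key} applies with the parameters $\eps/4$ and $\beta$. As $(1+q)/2=1-p/2$, the lower bound on $r$ implies
\begin{equation}\label{rlarge}
r-qn\ge\frac{pr}2+\frac{\eps n}2\qquad\text{and}\qquad n-r\le(p-\eps)n .
\end{equation}
We show by induction on $c\ge0$ that
\[
\delta(T,r)\le e(T)-\binom{c+1}2\qquad\text{for all }T\subset[n]\text{ with }|T|=r+c .
\]
This is trivial for $c=0$. Let $c\ge1$, let $Y$ be a component of $\MY(T,r)$, and let $y$ be a general point of $Y$. By \eqref{gram} we have to bound $\dim Y-\binom r2$. Let $W$ be the set of redundant vertices. It is the same for all general points of $Y$.

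\smallskip
\noindent{\sf Case 1:} $|W|\ge\beta n$.

Every $v\in T$ has $|M(v)|\le(q+\eta)n$. By \eqref{rlarge},
\[
\dim Z_v\ge r-|M(v)|\ge\frac{pr}2+\frac{\eps n}4\ge\Bigl(\frac p2+\frac\eps4\Bigr)r .
\]
If $C(v)$ contains a vertex $w$, then Lemma~\ref{move}(b) gives $|C(v)|\ge\dim E_w\ge\eps n/4-1\ge\beta n$. Proposition~\ref{key} therefore provides a redundant vertex $v$ with $C(v)=\emptyset$. The vectors indexed by $M(v)$ are then linearly independent, so
\[
\dim Z_v=r-|M(v)|=|N(v)\cap T|-c .
\]
By Lemma~\ref{move}(a) and the induction hypothesis,
\[
\dim Y-\binom r2\le e(T\setminus\{v\})-\binom c2+|N(v)\cap T|-c=e(T)-\binom{c+1}2 .
\]

\smallskip
\noindent{\sf Case 2:} $|W|<\beta n$.

The kernel $\Lambda$ of the Gram matrix of a general point of $Y$ is the space of linear relations among its vectors. It has dimension $c$ and is contained in $K^W$. In particular $c<\beta n$, and $\Lambda$ varies in a Grassmannian of dimension at most $\beta nc$.

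Fix $\Lambda$, and choose $I\subset W$ with $|I|=c$ such that the projection $\Lambda\to K^I$ is bijective. If $\Omega\in\Sigma(T)$ annihilates $\Lambda$, then each entry $\Omega_{uv}$ with $u\in T\setminus W$ and $v\in I$ is determined by the entries $\Omega_{uw}$ with $w\in W\setminus I$. By \eqref{rlarge}, every $v\in I$ has at least
\[
(p-\eta)n-(n-r)-|W|\ge(\eps-\eta-\beta)n\ge2\beta n
\]
neighbors in $T\setminus W$. So the matrices in $\Sigma(T)$ that annihilate $\Lambda$ form a space of dimension at most $e(T)-2\beta nc$. Letting $\Lambda$ vary, we conclude that
\[
\dim Y-\binom r2\le e(T)-\beta nc\le e(T)-c^2\le e(T)-\binom{c+1}2 .\qedhere
\]
\end{proof}

For small rank the bound of Proposition~\ref{large} is false. Indeed, the stress matrices supported on the edges that meet $s$ given vertices have rank at most $2s$, and for $s$ small compared with $n$ they form a space of dimension about $pns$. The next bound matches this example to first order.

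\begin{Proposition}\label{all}
Let $0<\eps<1$. For all sufficiently uniform graphs,
\[
\delta(r)\le\frac{pnr}2+\frac{p^2r^2}{8q}+3\eps nr\qquad\text{for all }1\le r\le n .
\]
\end{Proposition}

Proposition~\ref{key} does not apply to bounded $r$, so we treat that case first.

\begin{Lemma}\label{bounded}
Let $0<\eps<1$ and $r_0\ge1$. For all sufficiently uniform graphs, $\delta(r)\le pnr/2+\eps nr$ for all $1\le r\le r_0$.
\end{Lemma}

\begin{proof}
Let $\lambda=a/2$ and $\tau=\lambda^{r_0}\eps/2$, and let $y$ be any point of $\MY([n],r)$. Call a non-empty set $A\subset[n]$ \emph{spread} if every proper subspace of $\spn{y_A}$ contains $y_v$ for at most $\lambda|A|$ vertices $v\in A$. A set $B$ which is not spread has a subset of size greater than $\lambda|B|$ with a smaller span. Hence every non-empty set $B$ has a spread subset of size at least $\lambda^r|B|$. Removing spread sets one after another, we obtain a partition $[n]=L\cup X$ in which $|X|<\eps n/2$ and $L$ is a union of spread sets of size at least $\tau n$.

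\smallskip
\noindent{\sf Claim:} $\spn{y_L}$ is totally isotropic.

Otherwise there are two of these spread sets $A$ and $B$, possibly equal, whose spans are not orthogonal. Then $\spn{y_A}\cap\spn{y_B}^\perp$ is a proper subspace of $\spn{y_A}$. So at least $(1-\lambda)|A|\ge\tau n/2$ vertices $u\in A$ have $y_u\notin\spn{y_B}^\perp$. Since $B$ is spread, for each such $u$ there are at least $(1-\lambda)|B|\ge(p+\lambda)|B|$ vertices $v\in B$ with $y_u\cdot y_v\ne0$, and all these $v$ are neighbors of $u$. By Lemma~\ref{variance} with $I=B$ and $s=|B|$, the number of such $u$ is at most $(1/(\tau n)+3\eta)n/\lambda^2$. For small $\eta$ and large $n$ this is less than $\tau n/2$, and the claim follows.

\smallskip
By the claim, the Gram matrix of $y$ vanishes on $L\times L$, and its $L\times X$ block has some rank $\rho\le r/2$. That block is determined by $\rho$ of its columns, each with at most $(p+\eta)n$ non-zero entries, together with at most $\rho|X|$ coefficients. The $X\times X$ block is the Gram matrix of $|X|$ vectors in $K^r$. There are finitely many choices of $X$ and of the columns. Thus, for $\eta\le\eps/2$,
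\[
\delta(r)\le\frac r2(p+\eta)n+\frac{3r}2\cdot\frac{\eps n}2\le\frac{pnr}2+\eps nr .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{all}]
Let $\beta=\eps^2a/4$. We take $\eta$ small enough for Proposition~\ref{key} with the parameters $\eps$ and $\beta$, and we let $r_0$ be as in that proposition. By Lemma~\ref{bounded} we may assume that $r\ge r_0$. For $r\le t\le n$ put
\[
\delta_t=\max_{|T|=t}\delta(T,r)\qquad\text{and}\qquad\varphi(t)=\max\{r-qt,\ pr/2\}.
\]

\smallskip
\noindent{\sf Claim:} If $t\ge r+\eps n$, then $\delta_t\le\delta_{t-1}+\varphi(t)+\eps r$.

Let $|T|=t$ and let $y$ be a general point of a component of $\MY(T,r)$. By Lemma~\ref{move}(a) it suffices to find a redundant vertex $v$ with $\dim Z_v\le\varphi(t)+\eps r$. Suppose that there is none. Then the hypothesis of Proposition~\ref{key} holds.

There are at least $t-r\ge\eps n$ redundant vertices. Apply Lemma~\ref{variance} with $I=T$, $s=n$ and $\theta=\beta$. For small $\eta$ and large $n$ it shows that at least $\eps n/2\ge\beta n$ of them satisfy $|M(v)|\ge qt-\beta n$. For these vertices \eqref{nullity} gives
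\[
|C(v)|\ge qt-r+\varphi(t)+\eps r-\beta n\ge\max\{\eps r,\ qt-r\}-\beta n .
\]
One of $r$ and $qt-r$ is at least $qt/2$, so the maximum is at least $\eps qt/2\ge\eps^2an/2=2\beta n$. Hence $|C(v)|\ge\beta n$ for at least $\beta n$ redundant vertices. This contradicts Proposition~\ref{key} and proves the claim.

\smallskip
For the fewer than $\eps n$ values of $t$ with $r<t<r+\eps n$, there is still a redundant vertex, and Lemma~\ref{move}(a) gives $\delta_t\le\delta_{t-1}+r$. If $|T|=r$, then \eqref{secondmoment} and the Cauchy--Schwarz inequality yield
\[
2e(T)-pr^2=\sum_{v\in T}\bigl(|N(v)\cap T|-pr\bigr)\le nr\sqrt{1/n+3\eta}.
\]
So we may assume that $\delta_r\le pr^2/2+\eps nr$. Adding up these inequalities, we find
\[
\delta(r)=\delta_n\le\frac{pr^2}2+3\eps nr+\sum_{t=r+1}^n\varphi(t).
\]
Finally, $\varphi(t)=pr/2+\max\{0,\ pr/2-q(t-r)\}$, and therefore
\[
\sum_{t=r+1}^n\varphi(t)\le\frac{p(n-r)r}2+\int_0^{pr/(2q)}\Bigl(\frac{pr}2-qs\Bigr)\,ds=\frac{p(n-r)r}2+\frac{p^2r^2}{8q}.\qedhere
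\]
\end{proof}

\section{Primality and height of $L_G(d)$}\label{sec:proofs}

We first combine the two bounds of Section~\ref{sec:strata}, still over an algebraically closed field.

\begin{Proposition}\label{combined}
For all sufficiently uniform graphs and all $k\le n$ with $m\le m_k$,
\[
kr-\delta(r)\ge\min\{m_k-m,\ 4\}\qquad\text{for all }1\le r\le n .
\]
\end{Proposition}

\begin{proof}
Let $\kappa=1-\sqrt q$, and note that $\kappa\ge p/2\ge a/2$. We apply Propositions~\ref{large} and~\ref{all} with $\eps=a^5/512$.

\smallskip
\noindent{\sf Case 1:} $r\ge\bigl(\frac{2q}{1+q}+\eps\bigr)n$.

Put $c=n-r$. By Proposition~\ref{large},
\[
kr-\delta(r)\ge k(n-c)-m+\binom{c+1}2=m_k-m+\frac{(c-k)(c-k+1)}2\ge m_k-m .
\]

\smallskip
\noindent{\sf Case 2:} $r<\bigl(\frac{2q}{1+q}+\eps\bigr)n$.

From $(p-\eta)n^2\le2m\le2m_k=n^2-(n-k)^2+k$ we get $(n-k)^2\le(q+\eta+1/n)n^2$. We may assume that $\eta+1/n\le\eps^2$, and then
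\[
k\ge(\kappa-\eps)n .
\]
On the other hand, Proposition~\ref{all} gives
\[
\frac{\delta(r)}{nr}\le\frac p2+\frac{p^2}{4(1+q)}+\frac\eps{8a}+3\eps .
\]
We have $\kappa-p/2=\kappa^2/2$, $p=\kappa(1+\sqrt q)$ and $2(1+q)-(1+\sqrt q)^2=\kappa^2$. It follows that
\[
\kappa-\frac p2-\frac{p^2}{4(1+q)}=\frac{\kappa^4}{4(1+q)}\ge\frac{a^4}{128}=\frac{4\eps}a\ge\frac\eps{8a}+5\eps .
\]
Thus $\delta(r)\le(\kappa-2\eps)nr$, and $kr-\delta(r)\ge\eps nr\ge4$ for large $n$.
\end{proof}

Now let $K$ be any field with $\chara(K)\ne2$, and let $\overline K$ be its algebraic closure. Heights do not change when we extend scalars to $\overline K$. Primality and regularity in a given codimension descend from $\overline K$ to $K$ by faithful flatness.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $m\le m_k$. By Proposition~\ref{combined} we can apply Proposition~\ref{criterion} over $\overline K$ with $\sigma=\min\{m_k-m,4\}$. This proves that the conditions in (a) and (b) are sufficient.

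The $m$ quadrics generating $L_G(2k)$ are linearly independent. If the ideal is a complete intersection, then its height is therefore $m$, and $m\le m_k$ by Proposition~\ref{isotropic}. If the ideal is prime, then it has height $m$ by \eqref{persistence}. It does not contain $x_1\cdot x_1$, so $L_G(2k)+(x_1\cdot x_1)$ has height $m+1$. Now Proposition~\ref{isotropic} gives $m+1\le m_k$. This completes the proof of (a) and (b).

In (c) we have $\sigma=4$, so $S/L_G(d)$ is a graded complete intersection domain which is regular in codimension $3$. In particular it is normal. By a theorem of Grothendieck \cite[Exp.~XI, Cor.~3.14]{SGA2}, a local complete intersection ring is factorial if its localizations at all primes of height at most $3$ are factorial. Hence the localization of $S/L_G(d)$ at the graded maximal ideal is factorial. This localization does not change the divisor class group \cite[Cor.~10.3]{Fo}, and so $S/L_G(d)$ is factorial.
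\end{proof}

\begin{proof}[Proof of Corollary~\ref{random}]
By Hoeffding's inequality, Theorem~\ref{main} a.a.s.\ applies to $G$, and a.a.s.\ $|m-p\binom n2|\le n^{3/2}$. For such $m$ the formula for $\gamma$ gives $\gamma=(1-\sqrt q)n+O(\sqrt n)$. Hence only $O(\sqrt n)$ of these values of $m$ satisfy $m_\gamma-m\le3$. Each value has probability $O(1/n)$, so a.a.s.\ $m\le m_\gamma-4$. Part (b) now follows from Theorem~\ref{main} and \eqref{persistence}.

Since $m>m_{\gamma-1}$, the ideal $L_G(2\gamma-2)$ is not a complete intersection. Together with \eqref{persistence} this gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{height}]
Choose $\eta\le a$ and $n_0$ such that Theorem~\ref{main} holds with $a/2$ and $2\eta$ in place of $a$ and $\eta$. If $m\le m_k$, then the height is $m$ by that theorem. Let $m>m_k$. By Proposition~\ref{isotropic} the height is at most $m_k$. It remains to find a spanning subgraph $G'$ of $G$ with $m_k$ edges such that $L_{G'}(2k)$ is a complete intersection.

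Put $\lambda=m_k/m$ and $p'=\lambda p$. Since $m_k\ge an^2/2$ and $m\le pn^2$, we have $a/2\le p'\le1-a$. Let $G'$ be obtained by keeping each edge of $G$ independently with probability $\lambda$. Each degree in $G'$ is binomially distributed, with mean within $\eta n$ of $p'n$. Each number of common neighbors is binomially distributed, with mean at most $(p'^2+\eta)n$. By Hoeffding's inequality, $G'$ fails to be $(p',2\eta)$-uniform with probability at most $2n^2e^{-2\eta^2n}$. The number of edges of $G'$ is binomial with integer mean $m_k$, so $m_k$ is its most likely value and has probability at least $1/(m+1)$. For large $n$ there is therefore a $(p',2\eta)$-uniform spanning subgraph $G'$ with exactly $m_k$ edges. Theorem~\ref{main}(a) applies to it, and $\height L_G(2k)\ge\height L_{G'}(2k)=m_k$.
\end{proof}

\end{document}
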